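\documentclass[a4paper,twoside]{article}
\usepackage{a4,amssymb,amsmath,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nf}{N^{1,p}_{\textup{fine-loc}}}
\newcommand{\psub}{\mathrel{\overset{\scriptscriptstyle p}{\subset}}}
\newcommand{\pSub}{\mathrel{\overset{\scriptscriptstyle p}{\Subset}}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\capp}{cap}
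\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fineint}{fine-int}

\begin{document}

\title{A sharp condition for convergence of $p$-superminimizers\\ on quasiopen sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Bj\"orn, Bj\"orn and Latvala proved a convergence theorem for sequences of fine
$p$-superminimizers $u_j$ having a common Sobolev minorant. We replace the minorant
by the requirement that the capacity of $\{u_j<-t\}$ be $o(t^{1-p})$, asymptotically
in $j$ and locally in the fine topology. Under this condition we characterize when
$\liminf_j u_j$ is a fine $p$-superminimizer. The rate $o(t^{1-p})$ is optimal on
$\R^n$ for every $1<p\le n$. For convergent sequences violating the condition, we
estimate how far the limit is from being a superminimizer, with the best constant.
The setting is a complete metric space with a doubling measure and a $p$-Poincar\'e
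inequality, $1<p<\infty$.}

\section{Introduction}

Balayage and the Perron method rest on the fact that suitable limits of superharmonic
functions are superharmonic. On open sets, nonlinear results of this kind can be found in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and, for metric spaces, in
Kinnunen--Martio~\cite{KinM}. The linear theory on finely open sets goes back to
Fuglede~\cite{Fug}. Monotone sequences of fine $p$-supersolutions on quasiopen subsets
of $\R^n$ were treated by Kilpel\"ainen--Mal\'y~\cite[Theorems~4.2 and~4.3]{KM92}.

The strongest nonlinear result on quasiopen sets known to us is due to
Bj\"orn--Bj\"orn--Latvala~\cite[Theorems~1.1 and~7.4]{BBL}. Like them, we work in a
complete metric space $X$ with a doubling measure $\mu$ and a $p$-Poincar\'e inequality,
$1<p<\infty$. We write $V\psub U$ if some function in $\Np_0(U)$ equals $1$ on $V$,
and $V\pSub U$ if in addition $\overline V$ is a compact subset of $U$.
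\emph{Throughout the paper, $U\subset X$ is a nonempty quasiopen set and
$u_1,u_2,\dots$ are fine superminimizers in $U$.}

Theorem~1.1 in~\cite{BBL} says that $u=\liminf_j u_j$ is a fine superminimizer if two
hypotheses hold. The first is that $u_j\ge f$ a.e.\ for some $f\in\Nf(U)$. The second is
that $u$ is a.e.-bounded, or belongs to $\Nf(U)$, or differs by an a.e.-bounded function
from an element of $\Np(V)$ in each finely open $V\psub U$.

Our aim is to determine how much control from below is really needed. For $A\subset U$, let
\[
 \Lambda(A)=\liminf_{t\to\infty}\,\limsup_{j\to\infty}\,
 t^{p-1}\Cp(\{x\in A:u_j(x)<-t\}),
\]
where $\Cp$ is the Sobolev capacity. In place of the minorant we assume that
\begin{equation}\label{cond}
 \text{q.e.\ point of $U$ has a finely open neighbourhood $W\subset U$ with $\Lambda(W)=0$.}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{cond} and let $u=\liminf_{j\to\infty}u_j$. Then the following are
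equivalent\/\textup{:}
\begin{enumerate}
\item\label{ma} $u$ is a fine superminimizer in $U$\textup{;}
\item\label{mb} $u\in\Nf(U)$\textup{;}
\item\label{mc} $u$ is quasicontinuous, and for each finely open $V\pSub U$ there is
$f\in\Np(V)$ such that $u-f$ is a.e.-bounded in $V$.
\end{enumerate}
If they hold, then $\Cp(\{x\in K:u_j(x)<u(x)-\eps\})\to0$ for every compact
$K\subset U$ and every $\eps>0$.
\end{thm}

The last conclusion in turn implies \eqref{cond}, see Theorem~\ref{hartogs}.
A special case of \eqref{cond} is that
\begin{equation}\label{bdd}
 \begin{gathered}
 \text{q.e.\ point of $U$ has a finely open neighbourhood $W\subset U$}\\
 \text{such that $\inf\nolimits_j u_j$ is a.e.-bounded from below in $W$.}
 \end{gathered}
\end{equation}
This holds whenever the sequence has a quasicontinuous minorant, however large its
negative part is. Quasicontinuity cannot be omitted from \ref{mc} in general
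(Example~\ref{ex-qc}), but it comes for free in the two most common situations.

\begin{thm}\label{dich}
Assume either \eqref{bdd}, or that \eqref{cond} holds and $\{u_j\}$ converges q.e.\ in
$[-\infty,\infty]$. Let $u=\liminf_{j\to\infty}u_j$. Then $u>-\infty$ q.e., and both
$U_0=\{|u|<\infty\}$ and $U_\infty=\{u=\infty\}$ are quasiopen. Moreover, $u$ is
quasicontinuous in $U_0$ and a fine superminimizer in $\{|u|<k\}$ for every $k$.

Theorem~\ref{main} then holds with the quasicontinuity requirement deleted from~\ref{mc}.
\end{thm}

This contains Theorems~1.1 and~7.4 in~\cite{BBL}, whose lower bounds imply \eqref{bdd}
and whose alternative hypotheses on $u$ all imply the second half of \ref{mc}.
It also gives a Harnack-type alternative: if $U$ is quasiconnected, i.e.\ not a disjoint
union of two quasiopen sets of positive capacity, then either $u=\infty$ q.e.\ or $u$ is
finite q.e. By Latvala~\cite{Lat}, every fine domain in unweighted $\R^n$ is
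quasiconnected, see \cite[Theorem~1.2]{BBconn}.

The next result assumes no lower bound at all. It shows that $\Lambda$ controls the loss
of the superminimizing property in the limit.

\begin{thm}[Defect inequality]\label{defect}
Assume that $u_j\to u$ a.e.\ in $U$, where $u\in\Nf(U)$. Then
\begin{equation}\label{eq-defect}
 \int_V g_u^p\,d\mu\le\int_V g_{u+\phi}^p\,d\mu+p\int_0^\infty\Lambda(\{\phi>s\})\,ds
\end{equation}
for all finely open $V\pSub U$ and all nonnegative $\phi\in\Np_0(V)$.
\end{thm}

Neither \eqref{cond} nor \eqref{eq-defect} can be improved.

\begin{thm}\label{sharp}
Let $X=\R^n$ be unweighted, $1<p\le n$ and $\kappa>0$. There are a bounded finely open
set $U$ and fine minimizers $u_j$ in $U$ such that
\[
 \limsup_{j\to\infty}\Cp(\{x\in U:u_j(x)<-t\})\le\kappa t^{1-p}\quad\text{for all }t>0,
\]
and such that $u_j$ converges everywhere in $U$ to a Lipschitz function which is not a
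fine superminimizer. For this sequence, \eqref{eq-defect} fails if the factor $p$ is
replaced by any smaller number.
\end{thm}

Thus, on $\R^n$ with $1<p\le n$, a bound $\limsup_j\Cp(\{u_j<-t\})\le\omega(t)$ for large
$t$, with $\omega>0$, guarantees the implication \ref{mb}$\Rightarrow$\ref{ma} for all $U$
and all sequences \emph{if and only if} $\liminf_{t\to\infty}t^{p-1}\omega(t)=0$.
We do not construct corresponding examples in general metric spaces.

Condition \eqref{cond} is a capacitary counterpart of the uniform integrability defining
the class (D) in linear potential theory, see Doob~\cite{Doob}. The exponent is suggested
by the level set estimate for potentials in Kilpel\"ainen--Mal\'y~\cite[Lemma~3.9]{KM94}.
The example behind Theorem~\ref{sharp} uses the mechanism of the ``strange term'' of
Cioranescu--Murat~\cite{CM}. The proof of Theorem~\ref{dich} uses the convergence theorem
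from~\cite{BBL} for uniformly bounded sequences, while the proofs of Theorems~\ref{main}
and~\ref{defect} are independent of it.

Sections~\ref{s2} and~\ref{s3} collect the background. There we also answer
Open problem~1.5 in~\cite{BBL} in the negative, and its weaker version in the affirmative.
Section~\ref{s4} contains the basic truncation estimate and the proof of
Theorem~\ref{defect}. We turn this estimate into convergence in capacity in
Section~\ref{s5}, and prove Theorems~\ref{main} and~\ref{dich} in Section~\ref{s6}.
The examples are in Section~\ref{s7}.

\section{Notation and preliminaries}\label{s2}

Our notation follows Bj\"orn--Bj\"orn~\cite{BBbook}, where all undefined notions can be
found. The space $X$ has at least two points and satisfies the assumptions in the
introduction. In particular, closed bounded sets are compact.

For measurable $E\subset X$, the Newtonian space $\Np(E)$ consists of the everywhere
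defined functions $f\in L^p(E)$ with an upper gradient in $L^p(E)$, and $g_f$ denotes the
minimal $p$-weak upper gradient. We write
\[
 I_E(f)=\int_E g_f^p\,d\mu\quad\text{and}\quad\|f\|^p=\int_X(|f|^p+g_f^p)\,d\mu .
\]
The space $\Np_0(E)$ consists of the functions in $\Np(X)$ vanishing outside $E$.
The capacity $\Cp(E)$ is the infimum of $\|f\|^p$ over all $f\in\Np(X)$ with $f\ge1$ on $E$.
It is countably subadditive, and ``q.e.'' means outside a set of capacity zero.
Newtonian functions are finite q.e.\ and may be changed on sets of capacity zero.
Pointwise relations between them are understood q.e.

We use without comment that $g_{f_1}=g_{f_2}$ a.e.\ on $\{f_1=f_2\}$, and that functions in
$\Np(X)$ which agree a.e.\ agree q.e. We also need the following facts.

\begin{itemize}
\item[(N1)] If $f\in\Np(E)$ and $0\le f\le\rho$ for some $\rho\in\Np_0(E)$, then
$f\in\Np_0(E)$ \cite[Lemma~2.37]{BBbook}.
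\item[(N2)] Let $\{f_j\}$ be bounded in $\Np(E)$ and converge to $f$ a.e.\ or weakly in
$L^p(E)$. Then $f$ has a representative in $\Np(E)$, which satisfies
$I_E(f)\le\liminf_j I_E(f_j)$. If $f_j\to f$ q.e., then $f$ itself is such a
representative \cite[Lemma~6.2 and Corollary~6.3]{BBbook}.
\item[(N3)] Every bounded sequence in $\Np(X)$ has an a.e.\ convergent subsequence
\cite[Theorem~8.1]{HK}.
\item[(N4)] There are $q>p$, $\sigma\ge1$ and $C$ such that for all $f\in\Np(X)$ and all
balls $B$ of radius $r$,
$\bigl(\fint_B|f-f_B|^q\,d\mu\bigr)^{1/q}\le Cr\bigl(\fint_{\sigma B}g_f^p\,d\mu\bigr)^{1/p}$
\cite[Theorem~5.1]{HK}.
\item[(N5)] If $f_1,f_2\in\Np(E)$ and $\theta:X\to[0,1]$ is Lipschitz, then
$(1-\theta)g_{f_1}+\theta g_{f_2}+|f_1-f_2|g_\theta$ is a $p$-weak upper gradient of
$(1-\theta)f_1+\theta f_2$ \cite[Lemma~2.18]{BBbook}.
\end{itemize}

\section{Fine topology, $p$-strict subsets and fine superminimizers}\label{s3}

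A set $V$ is \emph{finely open} if
\[
 \int_0^1\biggl(\frac{\capp_p(B(x,r)\setm V,B(x,2r))}{\capp_p(B(x,r),B(x,2r))}\biggr)^{1/(p-1)}
 \frac{dr}{r}<\infty\quad\text{for all }x\in V,
\]
where $\capp_p$ is the variational capacity and $0/0=1$. Fine openness is preserved when a
set of capacity zero is removed. A set $V$ is \emph{quasiopen} if there are open sets $G$
of arbitrarily small capacity such that $V\cup G$ is open. A function $f$ on $V$ is
\emph{quasicontinuous} if there are open sets $G$ of arbitrarily small capacity such that
$f|_{V\setm G}$ is finite and continuous. Minimal $p$-weak upper gradients do not change
under restriction to quasiopen sets \cite[Corollary~3.7]{BBobst}.

\begin{deff}
A function $u$ belongs to $\Nf(U)$ if $u\in\Np(V)$ for each finely open $V\pSub U$.
It is a \emph{fine superminimizer} if in addition $I_V(u)\le I_V(u+\phi)$ for all such $V$
and all nonnegative $\phi\in\Np_0(V)$. It is a \emph{fine subminimizer} if $-u$ is a fine
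superminimizer, and a \emph{fine minimizer} if it is both.
\end{deff}

The definition of fine minimizers agrees with that in~\cite{BBL}, by
\cite[Lemma~5.4]{BBLdir}. The minimum of two fine superminimizers is a fine superminimizer
\cite[Corollary~5.8]{BBLdir}.

\begin{thm}\label{known}
\textup{(\cite[Theorem~3.4]{BBLdir}, \cite[Lemma~3.3, Theorems~3.4 and~4.4]{BBLsob} and
\cite[Theorem~1.4]{BBLcar})}
\begin{enumerate}
\item\label{ka} A set $V$ is quasiopen if and only if $\Cp(V\setm\fineint V)=0$.
\item\label{kb} Each point in a finely open set $V$ has a finely open neighbourhood
$W\pSub V$.
\item\label{kc} Every family of finely open sets has a countable subfamily with the same
union, up to a set of capacity zero.
\item\label{kd} A function on $U$ is quasicontinuous if and only if it is finite q.e.\ and
finely continuous q.e. All functions in $\Nf(U)$ are quasicontinuous.
\end{enumerate}
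\end{thm}

Nonempty finely open sets have positive capacity. They also have positive measure: if
$\mu(V)=0$ in \ref{kb}, then every function in $\Np_0(V)$ vanishes q.e., so $\Cp(W)=0$.
Hence quasiopen sets of measure zero have capacity zero, and an a.e.\ inequality between
quasicontinuous functions holds q.e.

By \ref{ka}, a fine superminimizer $u$ belongs to $\Np(V)$ for every quasiopen $V\pSub U$, and
\begin{equation}\label{test}
 \int_{\{\phi>0\}}g_u^p\,d\mu\le\int_{\{\phi>0\}}g_{u+\phi}^p\,d\mu
 \quad\text{whenever }0\le\phi\in\Np_0(V).
\end{equation}

The following lemma answers the question raised after Open problem~1.5 in~\cite{BBL}.
It allows us to use only compactly contained sets in Theorem~\ref{main}\,\ref{mc}.

\begin{lem}\label{interp}
If $A\pSub U$, then there is a quasiopen $V$ such that $A\psub V\pSub U$.
If $A$ is finely open, then $V$ may be taken finely open.
\end{lem}

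\begin{proof}
We may assume that $A\ne\varnothing$. Take $\eta\in\Np_0(U)$ with $0\le\eta\le1$ and
$\eta=1$ on $A$. By quasicontinuity, for $k=0,1,\dots$ there are open sets $G_k$ and
functions $0\le\psi_k\le1$ such that $\eta|_{X\setm G_k}$ is continuous, $\psi_k=1$ on $G_k$
and $\|\psi_k\|\le4^{-k}$. Let $\chi_k=\min\{2^k\dist(\cdot,A),1\}$.
Then $\sum_k\|\chi_k\psi_k\|<\infty$, and hence
\[
 \zeta=\biggl(2\eta-1-\chi_0-\sum_{k=0}^\infty\chi_k\psi_k\biggr)_+\in\Np(X).
\]
This function equals $1$ on $A$ and has bounded support. If $\dist(x,A)>2^{-k}$ and
$\zeta(x)>0$, then $x$ lies in $F_k=\{\eta\ge\frac12\}\setm G_k$, which is a closed subset of
$X$ contained in $U$. Therefore $\supp\zeta\subset\overline A\cup\bigcup_kF_k\subset U$.

The functions $(2\zeta-1)_+$ and $\min\{2\zeta,1\}$ now show that $V=\{\zeta>\frac12\}$ has
the required property. If $A$ is finely open, replace $V$ by $\fineint V$ and use
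Theorem~\ref{known}\,\ref{ka}.
\end{proof}

\begin{remark}
Open problem~1.5 in~\cite{BBL} itself asks if one can obtain $A\pSub V\pSub U$.
The answer is no. In $\R^n$, $1<p\le n$, take balls $B_k$ converging to the origin, with
the closures of $2B_k$ pairwise disjoint. Choose $0<\eps_k<1$ so that
$\capp_p(\overline B_k,(1+\eps_k)B_k)\ge1$. Let $U=\{0\}\cup\bigcup_k(1+\eps_k)B_k$ and let
$A$ be a countable dense subset of $\bigcup_kB_k$. Then $U$ is quasiopen and $A\pSub U$,
since $\Cp(A)=0$. However, no function in $\Np_0(U)$ equals $1$ on $\overline A$.
Compact subsets which are not strict subsets appear for $p=1$ in Lahti~\cite[Section~4]{Lahti}.
\end{remark}

\begin{lem}\label{avoid}
Let $0\le\rho\in\Np_0(V)$ and assume that $\Cp(G_j)\to0$. Then there are $\rho_j\in\Np_0(V)$
such that $0\le\rho_j\le\rho$, $\rho_j=0$ on $G_j$ and $\|\rho-\rho_j\|\to0$.
\end{lem}

\begin{proof}
Take $0\le\zeta_j\le1$ with $\zeta_j=1$ on $G_j$ and $\|\zeta_j\|\to0$, and then
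$k_j\to\infty$ with $k_j\|\zeta_j\|\to0$. Let $\rho_j=\min\{\rho,k_j(1-\zeta_j)\}$.
The sets $S_j=\{\rho+k_j\zeta_j>k_j\}$ satisfy $\mu(S_j)\to0$, and
$\rho-\rho_j=(\rho+k_j\zeta_j-k_j)_+$. Hence
\[
 \|\rho-\rho_j\|\le\biggl(\int_{S_j}(\rho^p+g_\rho^p)\,d\mu\biggr)^{1/p}+k_j\|\zeta_j\|\to0.
 \qedhere
\]
\end{proof}

\section{The defect inequality}\label{s4}

For $V\pSub U$ and $t>0$, we let
\[
 \gamma_V(t)=\limsup_{j\to\infty}\Cp(\{x\in V:u_j(x)<-t\})<\infty,
\]
so that $\Lambda(V)=\liminf_{t\to\infty}t^{p-1}\gamma_V(t)$. Note that $\Lambda$ is a monotone
set function. It does not increase when we pass to a subsequence, and is unchanged when the
same constant is added to all $u_j$.

The truncations $\max\{u_j,-t\}$ need not be superminimizers, and we have no bound for their
energies. We therefore also truncate from above, using a function which is almost extremal
for the capacity of $\{u_j<-t\}$. The energy of this function is of order $t^p\gamma_V(t)$,
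but only a difference of two such energies enters the estimate. This gains one power of $t$.

\begin{prop}\label{trunc}
Let $V\pSub U$ be quasiopen, $t,M>0$ and $T=t+M$. After passing to a subsequence, there are
$\psi_j,\psi\in\Np(X)$ with values in $[0,1]$ such that
\[
 \psi_j=1\text{ on }E_j:=\{x\in V:u_j(x)<-t\},\quad\psi_j\to\psi\text{ a.e.},\quad
 \|\psi\|^p\le\gamma_V(t),
\]
and such that the functions
\[
 w_j=\min\{\max\{u_j,-t\},M-T\psi_j\}
\]
have the following property. If $L>0$, $v\in\Np(V)$ and $(v+t)_+\in\Np_0(V)$, then
$\phi_j:=\min\{(v-w_j)_+,L\}\in\Np_0(V)$ and
\begin{equation}\label{eq-trunc}
 \limsup_{j\to\infty}I_V(v-\phi_j)\le I_V(v)+pLT^{p-1}\gamma_V(t).
\end{equation}
\end{prop}

\begin{proof}
Choose $0\le\psi_j\le1$ with $\psi_j=1$ on $E_j$ and $\|\psi_j\|^p\le\Cp(E_j)+1/j$.
The subsequence and $\psi$ are provided by (N3) and (N2). We keep the original indices.

Since $w_j\ge-t$, we have $0\le\phi_j\le(v+t)_+$, and so $\phi_j\in\Np_0(V)$ by (N1).
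Where $0<\phi_j<L$, we have $w_j+\phi_j=v$ and $v-\phi_j=w_j$. Elsewhere $\phi_j$ equals
$0$ or $L$. Thus
\begin{equation}\label{swap}
 I_V(v-\phi_j)-I_V(v)=I_V(w_j)-I_V(w_j+\phi_j).
\end{equation}
Fix $j$, put $h=M-T\psi_j$, and write $\phi_j=\xi+\theta$, where $\xi=\min\{\phi_j,h-w_j\}$.
Both $\xi$ and $\theta$ belong to $\Np_0(V)$ and take values in $[0,L]$.

Where $\xi>0$, we have $h>w_j\ge-t$. Hence $\psi_j<1$, $u_j\ge-t$ and $w_j=u_j$ there.
So \eqref{test} gives $I_V(w_j)\le I_V(w_j+\xi)$. Moreover,
\[
 w_j+\xi=\min\{w_j+\phi_j,h\}\quad\text{and}\quad h+\theta=\max\{w_j+\phi_j,h\},
\]
which implies that $I_V(w_j+\xi)+I_V(h+\theta)=I_V(w_j+\phi_j)+I_V(h)$.
As $\theta=0$ outside $V$, we conclude that
\begin{equation}\label{diff}
 I_V(w_j)-I_V(w_j+\phi_j)\le I_V(h)-I_V(h+\theta)=I_X(T\psi_j)-I_X(T\psi_j-\theta).
\end{equation}
The function $(T\psi_j-\theta)_+$ is at most $T\psi_j$, and is at least $(T-L)_+$ on $E_j$.
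Therefore
\[
 (T-L)_+^p\Cp(E_j)\le T^p\int_X\psi_j^p\,d\mu+I_X(T\psi_j-\theta).
\]
The right-hand side of \eqref{diff} is thus at most
\[
 T^p\|\psi_j\|^p-(T-L)_+^p\Cp(E_j)\le T^p/j+pLT^{p-1}\Cp(E_j).
\]
Together with \eqref{swap}, this proves \eqref{eq-trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect}]
We first show that if $0\le\phi\le L$, then
\begin{equation}\label{sup}
 I_V(u)-I_V(u+\phi)\le pL\Lambda(\{\phi>0\}).
\end{equation}
For this we may replace $V$ by the quasiopen set $\{\phi>0\}$ and assume that
$\Lambda(V)<\infty$.

Fix $0<\delta<1$ and $t>0$, and apply Proposition~\ref{trunc} with $M=\delta t$.
Along the subsequence,
\[
 w_j\to w:=\min\{\max\{u,-t\},M-T\psi\}\in\Np(V)\quad\text{a.e.\ in }V.
\]
Let $\xi\in\Np_0(V)$ with $0\le\xi\le L$, let $\eps>0$ and put
\[
 v=w+\xi-\eps-T(1-\xi/\eps)_+ .
\]
Since $w\le M$, we have $v+t\le\xi+T\min\{\xi/\eps,1\}$, and so $(v+t)_+\in\Np_0(V)$.
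Also $(v-w)_+=(\xi-\eps)_+\le L$, whence $\phi_j\to(\xi-\eps)_+$ a.e.
By \eqref{eq-trunc} and (N2),
\[
 I_V(v-(\xi-\eps)_+)-I_V(v)\le pLT^{p-1}\gamma_V(t).
\]
The left-hand side equals $\int_{\{\xi>\eps\}}(g_w^p-g_{w+\xi}^p)\,d\mu$.
Letting $\eps\to0$, we obtain
\begin{equation}\label{wdef}
 I_V(w)-I_V(w+\xi)\le pL(1+\delta)^{p-1}t^{p-1}\gamma_V(t).
\end{equation}

Next, $w=u$ in $V\setm G(t)$, where
$G(t)=\{x\in V:|u(x)|>\delta t/2\}\cup\{\psi>\delta/4\}$, and
\[
 \Cp(G(t))\le\Cp(\{x\in V:|u(x)|>\delta t/2\})+(4/\delta)^p\gamma_V(t).
\]
The first term tends to $0$ as $t\to\infty$, because $u$ is quasicontinuous on the compact
set $\overline V\subset U$. Choose $t_k\to\infty$ so that
$t_k^{p-1}\gamma_V(t_k)\to\Lambda(V)$. Then $\Cp(G(t_k))\to0$.
Lemma~\ref{avoid} gives $\xi_k\in\Np_0(V)$ such that $0\le\xi_k\le\phi$, $\xi_k=0$ on $G(t_k)$
and $\|\xi_k-\phi\|\to0$. For $t=t_k$ and $\xi=\xi_k$, the left-hand side of \eqref{wdef}
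equals $I_V(u)-I_V(u+\xi_k)$, since $w=u$ on $\{\xi_k>0\}$.
Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{sup}.

For a general $\phi$ and $s>0$, apply \eqref{sup} to $\min\{(\phi-is)_+,s\}$, $i=1,2,\dots$\,.
This gives
\[
 \int_{\{is<\phi\le(i+1)s\}}(g_u^p-g_{u+\phi}^p)\,d\mu\le ps\Lambda(\{\phi>is\})
 \le p\int_{(i-1)s}^{is}\Lambda(\{\phi>\tau\})\,d\tau .
\]
Summing over $i$ and letting $s\to0$ yields \eqref{eq-defect}.
\end{proof}

\section{Convergence in capacity}\label{s5}

We now show that \eqref{cond} improves lower bounds in measure to lower bounds in capacity,
in the spirit of Hartogs's lemma.

\begin{lem}\label{const}
Let $V\pSub U$ be quasiopen with $\Lambda(V)=0$, and let $W\psub V$ and $c\in\R$.
If $\mu(\{x\in V:u_j(x)<c\})\to0$, then
\[
 \Cp(\{x\in W:u_j(x)<c-\eps\})\to0\quad\text{for every }\eps>0.
\]
\end{lem}

\begin{proof}
We may assume that $c=0$. Let $\beta=\limsup_j\Cp(\{x\in W:u_j(x)<-2\eps\})$ and pass to a
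subsequence for which this is a limit. Take $\eta\in\Np_0(V)$ with $0\le\eta\le1$ and $\eta=1$
on $W$. For $t>2\eps$, apply Proposition~\ref{trunc} with $M=t$, $L=\eps$ and
\[
 v=\min\{0,t-2t\psi\}-\eps-t(1-\eta).
\]
This is allowed since $v+t\le t\eta$. If $\phi_j(x)>0$, then either $u_j(x)<0$ or
$2t(\psi_j(x)-\psi(x))>\eps$. Hence $A_j=\{\phi_j>0\}$ satisfies $\mu(A_j)\to0$, and so
$I_{A_j}(v)\to0$ and $\phi_j\to0$ in $L^p(X)$. By \eqref{eq-trunc},
\[
 \limsup_{j\to\infty}I_{A_j}(v-\phi_j)\le p\eps(2t)^{p-1}\gamma_V(t).
\]
Since $g_{\phi_j}\le(g_{v-\phi_j}+g_v)\chi_{A_j}$ a.e., the same bound holds for
$\limsup_j\|\phi_j\|^p$.

At points of $W$ where $\psi\le\frac12$ and $u_j<-2\eps$, we have $v=-\eps$ and
$w_j\le-2\eps$, so that $\phi_j=\eps$. Consequently,
\[
 \beta\le p(2t/\eps)^{p-1}\gamma_V(t)+2^p\gamma_V(t).
\]
As $\Lambda(V)=0$, it follows that $\beta=0$.
\end{proof}

\begin{thm}\label{hartogs}
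Let $f$ be quasicontinuous in $U$ and assume that $\liminf_ju_j\ge f$ a.e.
Then \eqref{cond} holds if and only if
\begin{equation}\label{eq-hartogs}
 \Cp(\{x\in K:u_j(x)<f(x)-\eps\})\to0\quad\text{for all compact $K\subset U$ and $\eps>0$.}
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{known}, q.e.\ point has a finely open neighbourhood $W\pSub U$ in which $f$ is
bounded. If \eqref{eq-hartogs} holds, then $\gamma_W(t)=0$ for large $t$, which gives
\eqref{cond}.

Conversely, assume \eqref{cond} and let $\eps>0$. Then q.e.\ $x\in U$ has finely open
neighbourhoods $W_x\pSub V_x\pSub U$ such that $\Lambda(V_x)=0$ and $|f-f(x)|<\eps$ in $V_x$.
Lemma~\ref{const}, with $c=f(x)-2\eps$, shows that
\[
 \Cp(\{y\in W_x:u_j(y)<f(y)-4\eps\})\to0.
\]
Countably many of the sets $W_x$, denoted $W_1,W_2,\dots$\,, cover $U$ except for a set $W_0$
of capacity zero. All $W_i$, $i\ge0$, are quasiopen. Given $\delta>0$, we can therefore find
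$G_i$ such that $W_i\cup G_i$ is open and $\sum_i\Cp(G_i)<\delta$. Finitely many of the sets
$W_i\cup G_i$ cover $K$. Hence
\[
 \limsup_{j\to\infty}\Cp(\{x\in K:u_j(x)<f(x)-4\eps\})\le\delta .\qedhere
\]
\end{proof}

\begin{prop}\label{select}
If \eqref{cond} holds, then some subsequence satisfies \eqref{bdd}.
\end{prop}

\begin{proof}
Cover $U$, up to a set of capacity zero, by finely open sets $V_i\pSub U$ with
$\Lambda(V_i)=0$, $i=1,2,\dots$\,. For $m=1,2,\dots$\,, choose $t_{i,m}$ with
$\gamma_{V_i}(t_{i,m})<1/m$. Apply Proposition~\ref{trunc} successively to all pairs
$(V_i,t_{i,m})$, denote the resulting functions $\psi$ by $\psi_{i,m}$, and pass to the
diagonal subsequence. The quasiopen sets $D_{i,m}=V_i\cap\{\psi_{i,m}<1\}$ satisfy
$\Cp(V_i\setm D_{i,m})\le1/m$. At a.e.\ point of $D_{i,m}$ we have $u_j\ge-t_{i,m}$ for all
large $j$.

Thus Lemma~\ref{const} applies to each $D_{i,m}$. Together with Theorem~\ref{known}, it gives
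finely open sets $W_1,W_2,\ldots\subset U$, covering $U$ up to capacity zero, and constants
$c_l$ such that
\[
 E_{l,j}=\{x\in W_l:u_j(x)<c_l\}
\]
satisfies $\Cp(E_{l,j})\to0$ as $j\to\infty$. After passing to a further subsequence,
$\Cp(E_{l,j})<2^{-j}$ whenever $l\le j$.

For $m\ge l$, take $\zeta$ with $\|\zeta\|^p\le2^{-m}$ and $\zeta\ge1$ on
$\bigcup_{j>m}E_{l,j}$. In the quasiopen set $W_l\cap\{\zeta<1\}$ we have $u_j\ge c_l$ for all
$j>m$, while $u_1,\dots,u_m$ are finite and finely continuous q.e. So q.e.\ point of this set
has a neighbourhood as in \eqref{bdd}. Since $\Cp(\{\zeta\ge1\})\le2^{-m}$ and $m\ge l$ is
arbitrary, the claim follows.
\end{proof}

\section{Sequences of fine superminimizers}\label{s6}

The lower limit of a subsequence may be strictly larger than that of the whole sequence.
Proposition~\ref{select} is therefore not enough for Theorem~\ref{main}, and we need a pointwise
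result for whole sequences. The iteration in its proof is that of
Kilpel\"ainen--Mal\'y~\cite{KM94}, in a form based only on Caccioppoli inequalities, as in
Beck--Mingione~\cite{BM}.

\begin{lem}\label{pointwise}
Let $z_j$ be fine subminimizers in a finely open set $W$, with $0\le z_j\le1$.
If $z_j\to0$ in measure, then $z_j\to0$ a.e.\ in $W$.
\end{lem}

\begin{proof}
By Theorem~\ref{known}, it is enough to prove the convergence a.e.\ in $W'$, where
$W'\pSub W''\pSub W$ are finely open. Take $\eta\in\Np_0(W'')$ with $0\le\eta\le1$ and $\eta=1$
on $W'$. Fix $j$, write $z=z_j$, and let $y=y_j=(z+\eta-1)_+$. Then $y\in\Np_0(W'')$, $y\le z$
in $W''$ and $y=z$ in $W'$.

Let $l\ge0$, let $B$ be a ball of radius $r$, and let $\chi:X\to[0,1]$ be $2/r$-Lipschitz with
$\chi=1$ on $\frac12B$ and $\chi=0$ outside $B$. Put $\phi=\chi^p(y-l)_+$. In $S=\{\phi>0\}$ we
have $z-\phi=(1-\chi^p)z+\chi^p(1+l-\eta)$. Hence (N5) and convexity give
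\[
 g_{z-\phi}^p\le(1-\chi^p)g_z^p+(\chi g_\eta+p(y-l)g_\chi)^p\quad\text{a.e.\ in }S.
\]
Using \eqref{test} for $-z$, and that $g_y\le g_z+g_\eta$, we obtain
\[
 \int_{\frac12B}g_{(y-l)_+}^p\,d\mu\le\frac C{r^p}\int_B(y-l)_+^p\,d\mu+C\int_Bg_\eta^p\,d\mu .
\]
Here and below, $C$ depends only on $X$ and $p$.

Let $x\in W'$ be a Lebesgue point of $g_\eta^p$ and of all $y_j$. For $0<r\le1$, put
$r_k=(2\sigma)^{-k}r$, $B_k=B(x,r_k)$ and $e_k=r_k(\fint_{B_k}g_\eta^p\,d\mu)^{1/p}$.
Then $\sum_{k=0}^\infty e_k\le C_xr$, with $C_x$ independent of $j$ and $r$.
The last estimate and (N4) yield
\begin{equation}\label{rh}
 \biggl(\fint_{B_{k+1}}(y-l)_+^q\,d\mu\biggr)^{1/q}
 \le C\biggl(\fint_{B_k}(y-l)_+^p\,d\mu\biggr)^{1/p}+Ce_k .
\end{equation}
For $\tau>0$, define recursively
\[
 l_0=0,\quad a_k=\biggl(\fint_{B_k}(y-l_k)_+^p\,d\mu\biggr)^{1/p},\quad l_{k+1}=l_k+a_k/\tau .
\]
Chebyshev's inequality and the doubling property show that
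$\mu(B_k\cap\{y>l_{k+1}\})\le C\tau^p\mu(B_{k+1})$. By H\"older's inequality and \eqref{rh}
with $l=l_k$,
\[
 a_{k+1}\le C\tau^{1-p/q}(a_k+e_k)\le\tfrac12(a_k+e_k),
\]
once $\tau$ is fixed small enough. Thus $\sum_ka_k\le2a_0+C_xr$, and
\[
 z_j(x)=\lim_{k\to\infty}\fint_{B_k}y_j\,d\mu\le\lim_{k\to\infty}(l_k+a_k)
 \le\frac2\tau\biggl(\fint_{B(x,r)}y_j^p\,d\mu\biggr)^{1/p}+\frac{C_xr}\tau .
\]
Since $y_j\to0$ in $L^p(X)$, letting $j\to\infty$ and then $r\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications \ref{ma}$\Rightarrow$\ref{mb}$\Rightarrow$\ref{mc} follow from the definition
and Theorem~\ref{known}\,\ref{kd}, with $f=u$. Assume \ref{mc}. The last assertion of the
theorem is then given by Theorem~\ref{hartogs}, and it remains to prove \ref{ma}.

Let $V'\pSub U$ be finely open. Lemma~\ref{interp} provides a finely open $V$ with
$V'\psub V\pSub U$. If $\Cp(X\setm V)=0$, then $X=\overline V=U$ is compact. In that case,
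\eqref{test} with $\phi=(k-u_j)_+$, $k=1,2,\dots$\,, shows that $g_{u_j}=0$ a.e. Each $u_j$ is
then q.e.\ constant, and so is $u$, which proves \ref{ma}. We may thus assume that
$\Cp(X\setm V)>0$.

By \ref{mc}, there are $f\in\Np(V)$ and $M\ge0$ such that $f\le u\le f+M$ a.e., and hence q.e.,
in $V$. Consider
\[
 \K=\{v\in\Np(V):0\le v-f\in\Np_0(V)\text{ and }v\ge u\text{ q.e.\ in }V'\}.
\]
This class contains $f+M\eta$, where $0\le\eta\in\Np_0(V)$ and $\eta=1$ on $V'$.
Since $V$ is bounded and $\Cp(X\setm V)>0$, the obstacle problem of minimizing $I_V$ over $\K$
has a solution $v$, which is unique q.e., by \cite[Theorem~4.2]{BBobst}.
We shall show that $v\le u$ q.e.\ in $V$.

\emph{Step}~1. \emph{$(v-u_j)_+\to0$ in measure in $V$.}
By Theorem~\ref{hartogs} with $K=\overline V$, there are $\eps_j\searrow0$ such that the sets
$G_j=\{x\in V:u_j(x)+\eps_j<u(x)\}$ satisfy $\Cp(G_j)\to0$. Apply Lemma~\ref{avoid} to
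$\rho=v-f$, and put
\[
 v_j=f+\rho_j,\quad h_j=\min\{v_j,\max\{u_j+\eps_j,f\}\}\quad\text{and}\quad\phi_j=v_j-h_j .
\]
Then $0\le\phi_j\le\rho_j$, so $\phi_j\in\Np_0(V)$ and $\phi_j=0$ on $G_j$. Outside $G_j$ we have
$u_j+\eps_j\ge u\ge f$. It follows that
\begin{equation}\label{hj}
 \min\{v_j,u\}\le h_j\le v\ \text{ in }V\quad\text{and}\quad
 \phi_j=(v_j-u_j-\eps_j)_+\ \text{ in }V\setm G_j .
\end{equation}
In particular, $h_j=u_j+\eps_j$ on $\{\phi_j>0\}$, and \eqref{test} gives
$I_V(h_j)\le I_V(v_j)\to I_V(v)$. Thus $\{h_j\}$ is bounded in $\Np(V)$.

Let $h$ be the weak limit in $L^p(V)$ of a subsequence. By (N2), we may assume that $h\in\Np(V)$
and $I_V(h)\le I_V(v)$. From \eqref{hj} we get $f\le\min\{v,u\}\le h\le v$ a.e.\ in $V$, and
hence q.e., as all these functions are quasicontinuous. So $h\in\K$ by (N1), and $h=v$ q.e.\ by
uniqueness. The whole sequence $h_j$ therefore converges weakly to $v$, and
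$\int_V\phi_j\,d\mu\to0$. Since $\mu(G_j)\to0$, the claim follows from \eqref{hj}.

\emph{Step}~2. \emph{$v\le u$ q.e.\ in $V$.}
If not, there are real numbers $a<b$ such that the quasiopen set $\{x\in V:u(x)<a<b<v(x)\}$ has
positive capacity. It contains a nonempty finely open set $D$ in which $u>-\infty$ and all $u_j$
are finite and finely continuous. The sets
\[
 F_k=\{x\in D:u_j(x)\ge-k\text{ for all }j\},\quad k=1,2,\dots,
\]
are relatively finely closed in $D$ and cover $D$.

We now use Osgood's category argument. Suppose that no $F_k$ has a fine interior point.
Starting from $D_0=D$, Theorem~\ref{known}\,\ref{kb} gives nonempty finely open sets
$D_k\pSub D_{k-1}\setm F_k$. The nested compact sets $\overline D_k$, $k\ge1$, have a common
point, which lies in $D\setm\bigcup_kF_k$. This is impossible.

Hence some $F_k$ contains a nonempty finely open set $W$. In $W$, the functions $(b-u_j)_+$ are
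uniformly bounded fine subminimizers. They tend to $0$ in measure by Step~1, and hence a.e.\ by
Lemma~\ref{pointwise}. Thus $u\ge b$ a.e.\ in $W$. This is a contradiction, since $\mu(W)>0$ and
$u<a$ in $W$.

\emph{Step}~3. We now know that $u=v$ q.e.\ in $V'$, and so $u\in\Np(V')$.
If $0\le\phi\in\Np_0(V')$, then $v+\phi\in\K$, and therefore $I_{V'}(u)\le I_{V'}(u+\phi)$.
As $V'$ was arbitrary, \ref{ma} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
For a q.e.\ convergent sequence, $u$ is q.e.\ unchanged by passing to a subsequence.
By Proposition~\ref{select}, we may thus assume \eqref{bdd} in both cases.

Let $W$ be a neighbourhood as in \eqref{bdd}. After adding a constant, we have $u_j\ge0$ q.e.\ in
$W$ for all $j$. By \cite[Theorem~1.1]{BBL}, the lower limit of a uniformly bounded sequence of
fine superminimizers is a fine superminimizer. Applied to $\min\{u_j,k\}$, this shows that
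$\min\{u,k\}$ is a fine superminimizer in $W$ for $k=1,2,\dots$\,. Hence $u$, regarded as a
function into $[-\infty,\infty]$, is finely continuous q.e.\ in $W$.

Let $W'\pSub W''\pSub W$ be finely open, and take $\eta\in\Np_0(W'')$ with $0\le\eta\le1$ and
$\eta=1$ on $W'$. Using \eqref{test} for $\min\{u,k\}$ and $\phi=(k\eta-u)_+$, we get
\[
 I_{W''}(\min\{u/k,\eta\})\le I_{W''}(\eta).
\]
As $k\to\infty$, $\min\{u/k,\eta\}\to\eta\chi_{U_\infty}$ q.e.\ in $W''$. So this limit belongs to
$\Np(W'')$ by (N2), and $W'\cap U_\infty$ is quasiopen.

Countably many such sets $W'$ cover $U$ up to capacity zero. Hence $U_\infty$ is quasiopen,
$u>-\infty$ q.e., and $u$ is finely continuous q.e.\ in $U$. It follows from
Theorem~\ref{known} that $U_0$ and $\{|u|<k\}$ are quasiopen and that $u$ is quasicontinuous in
$U_0$. Theorem~\ref{main}, applied in $\{|u|<k\}$, shows that $u$ is a fine superminimizer there.

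Finally, the second half of \ref{mc} implies that $\mu(U_\infty)=0$. Since $U_\infty$ is
quasiopen, $\Cp(U_\infty)=0$, and so $u$ is quasicontinuous in $U$.
\end{proof}

Applying Theorems~\ref{main} and~\ref{dich} to $u_j$ and to $-u_j$ gives the following
extension of \cite[Corollary~7.5]{BBL}.

\begin{cor}
Let $u_j$ be fine minimizers in $U$ converging q.e.\ to $u$, and assume that both $\{u_j\}$ and
$\{-u_j\}$ satisfy \eqref{cond}. Then $u$ is a fine minimizer in $U$ if and only if for each
finely open $V\pSub U$ there is $f\in\Np(V)$ such that $u-f$ is a.e.-bounded in $V$.
In that case, $u_j\to u$ in capacity on compact subsets of $U$.
\end{cor}

\section{Sharpness}\label{s7}

In this section $X=\R^n$ is unweighted, $1<p\le n$ and $x=(x',x_n)$. Countable sets then have
capacity zero. We use the comparison principle, Harnack's inequality and the interior H\"older
estimate for $p$-harmonic functions, see \cite[Chapters~3 and~6]{HKM}. For a function with
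period $\ell$ in $x_1,\dots,x_{n-1}$, its \emph{mean energy} is its $p$-energy over one period
cell of the slab $S=\{|x_n|<1\}$, divided by $\ell^{n-1}$.

\begin{lem}\label{periodic}
For $0<\delta<\frac14$ there are $0<\ell<\delta$ and a function $v\ge0$, with period $\ell$ in
$x_1,\dots,x_{n-1}$, which is $p$-harmonic in $S\setm Z$, where $Z=\ell\Z^{n-1}\times\{0\}$, and
satisfies
\begin{equation}\label{lin}
 1-|x_n|\le v(x)\le\frac{1-|x_n|}{1-\delta}\quad\text{for }\delta\le|x_n|<1.
\end{equation}
Moreover, for every $t>0$, the function $\min\{(v-1)_+,t\}$ belongs to $\Np_{\rm loc}(S)$ and has
mean energy at most $2(1-\delta)^{1-p}t$.
\end{lem}

\begin{proof}
For $0<r<\ell/4$, let $v_r$ minimize the mean energy among periodic functions which vanish for
$|x_n|=1$ and equal a constant $T>0$ on the closed balls of radius $r$ centred in $Z$. Then $v_r$
is even in $x_n$, satisfies $0<v_r\le T$ in $S$, and is $p$-harmonic outside the balls. Choose $T$
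so that $\max_{|x_n|=\delta}v_r=1$. In particular, $T\ge1$.

Harnack's inequality and the H\"older estimate, applied in balls of radius $\delta/2$ centred at
the maximum points, together with periodicity, show that $v_r\ge1-C(\ell/\delta)^\alpha$ on
$\{|x_n|=\delta\}$ when $\ell/\delta$ is small. Here $C$ and $\alpha>0$ depend only on $n$ and
$p$. Fix $\ell$ so that $v_r\ge1-\delta$ there. The comparison principle, applied on a period
cell, then gives \eqref{lin} for $v_r$.

Let $mT$ be the mean energy of $v_r$. For $0\le a<b\le T$, test the equation for $v_r$ with
\[
 \min\{(v_r-a)_+,b-a\}-(b-a)v_r/T .
\]
This shows that $\min\{(v_r-a)_+,b-a\}$ has mean energy $m(b-a)$. Next test with
$\min\{v_r,1\}-\beta$, where $\beta=\min\{1,(1-|x_n|)/(1-\delta)\}$. The mean energy of $\beta$ is
$2(1-\delta)^{1-p}$, and $v_r<1$ where $\nabla\beta\ne0$. H\"older's inequality thus gives
\[
 m\le m^{1-1/p}\bigl(2(1-\delta)^{1-p}\bigr)^{1/p},\quad\text{i.e.\ }m\le2(1-\delta)^{1-p}.
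\]
So the required energy bound holds for $v_r$ and all $t>0$.

By Harnack's inequality and equicontinuity, some sequence $v_{r_k}$ with $r_k\to0$ converges
locally uniformly in the connected set $S\setm Z$ to a $p$-harmonic function $v$. We set $v=0$ on
$Z$. The estimate \eqref{lin} passes to the limit, and (N2) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\delta_j=2^{-j-4}$, $j=1,2,\dots$\,, and let $v_j$ and $Z_j$ be given by Lemma~\ref{periodic}
with $\delta=\delta_j$. With $e_n=(0,\dots,0,1)$ and $Q=(0,1)^{n-1}$, put
\[
 \Omega=Q\times\bigl(-\tfrac12,\tfrac12\bigr),\quad
 U=\Omega\setm\bigcup_{j=1}^\infty(Z_j+4\delta_je_n),\quad
 u_j(x)=1-v_j(x-4\delta_je_n).
\]
The set $U$ is finely open, since $\Omega\setm U$ is countable. Each $u_j$ is $p$-harmonic in an
open set containing $U$, and is thus a fine minimizer in $U$.

The slabs $S_j=\{3\delta_j\le x_n\le5\delta_j\}$ are pairwise disjoint, and \eqref{lin} shows that
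$\bigl|u_j(x)-|x_n|\bigr|\le6\delta_j$ in $U\setm S_j$. Hence $u_j\to u:=|x_n|$ everywhere in $U$.

Let $0\le\chi\le1$ be a Lipschitz function of $x'$, equal to $1$ on $Q$ and supported in a larger
cube $Q'$. For $t>0$, the function $\chi\min\{(-u_j)_+/t,1\}$, extended by zero, vanishes outside
$S_j$ and equals $1$ on $\{x\in U:u_j(x)<-t\}$. The widths of $S_j$ and the periods tend to zero.
So only the gradient of the second factor contributes to the norm in the limit, and
Lemma~\ref{periodic} gives
\[
 \limsup_{j\to\infty}\Cp(\{x\in U:u_j(x)<-t\})\le2t^{1-p}|Q'|.
\]
Letting $Q'$ shrink to $Q$, we get the bound $2t^{1-p}$. In particular, $\Lambda(U)\le2$.

Suppose that \eqref{eq-defect} holds with some $c\ge0$ in place of the factor $p$.
Let $\phi\in C_0^\infty(\Omega)$ with $0\le\phi\le1$. Then $\phi|_U\in\Np_0(U)$. By
\cite[Proposition~4.5]{BBLdir}, it is the limit in $\Np(\R^n)$ of functions $0\le\phi_k\le\phi$
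with $\phi_k\in\Np_0(V_k)$ and finely open $V_k\pSub U$. Hence, as $s\searrow0$,
\[
 2cs\ge I_\Omega(u)-I_\Omega(u+s\phi)=2ps\int_Q\phi(x',0)\,dx'+o(s).
\]
The last integral can be arbitrarily close to $1$, so $c\ge p$. Taking $c=0$ shows that $u$ is not
a fine superminimizer in $U$. Finally, multiplying all $u_j$ by $(\kappa/2)^{1/(p-1)}$ gives the
stated capacity bound and does not affect the other assertions.
\end{proof}

\begin{example}\label{ex-qc}
Let $1<p<n$. Let $y_1,y_2,\dots$ enumerate the points $(y',1/k)$ with $k=1,2,\dots$\,,
$y'\in k^{-2}\Z^{n-1}$ and $|y'|<2$. Their last coordinates $a_j$ tend to $0$. The functions
\[
 u_j(x)=-\biggl(\frac{a_j}{|x-y_j|}\biggr)^{(n-p)/(p-1)}
\]
are fine minimizers in $U=B(0,1)\setm\{y_1,y_2,\dots\}$. Since $\{u_j<-1\}\subset B(y_j,a_j)$, we
have $\Lambda(U)=0$. The function $u=\liminf_ju_j$ equals $-1$ on $U\cap\{x_n=0\}$ and $0$
elsewhere in $U$. This set has measure zero and positive capacity. So $u$ is bounded but not
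quasicontinuous, and hence not a fine superminimizer.
\end{example}

\end{document}
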